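\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,braket}

\begin{document}

\title{Closing the shell: a dressed quadrupole trap without holes, compensated for gravity and zero-point energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that a dressed quadrupole trap can hold a two-dimensional quantum gas on a closed surface on Earth.
The usual radio-frequency dressed shell always has a hole, where the zero-point energy diverges, so that gravity compensation yields a cap or an annulus.
We remove this topological obstruction by coupling two hyperfine states of equal magnetic quantum number, using only spatially uniform oscillating fields.
Gravity is cancelled through the focal property of an ellipse.
One- and two-photon couplings in quadrature open a gap everywhere and make the transverse frequency uniform in the limit of a strong gradient.
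We obtain the surface potential in closed form and show how to cancel its leading corrections.
At the gradient and size of the experiment of Guo \emph{et al.}, the leading-order transverse frequency stays within 18\% of 1.05~kHz from pole to pole.
The shell encloses a synthetic monopole carrying two flux quanta.
\end{abstract}

\section{Introduction}

A quantum particle held on a surface keeps a trace of the force that holds it there~\cite{daCosta}.
The zero-point energy of the transverse motion acts as a potential along the surface.
If the confinement relies on an internal state, the particle also acquires a geometric phase~\cite{Berry,Simon}.
On a closed surface these two effects are linked: topology can force the internal gap to close at some point, and the zero-point energy then expels the particle from its neighbourhood.

Ultracold atoms in bubble traps~\cite{Zobay2001} face this problem directly, see~\cite{Dubessy} for a review.
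Radio-frequency (rf) dressed bubbles have been produced in orbit~\cite{Carollo}, where inhomogeneous coupling is the main obstacle to filling them.
On Earth a closed shell has been formed around a core of a second species~\cite{Jia}.
Optical gravity compensation~\cite{Zobay2004} and all-optical bubbles for microgravity~\cite{Veyron} have been proposed.
Guo \emph{et al.}~\cite{Guo} compensated gravity in a dressed quadrupole trap by means of the gradient of the rf coupling.
Their gas spreads over the lower hemisphere and then turns into an annulus, because the coupling vanishes at the top and the zero-point energy diverges there.
Cassus \emph{et al.}~\cite{Cassus} have recently determined the compensation point beyond the rotating wave approximation (RWA), but this mechanism cannot give a full bubble~\cite{Dubessy}.
Rotating the rf polarization removes the hole from the time-averaged potential~\cite{Garraway2010}, although a moving hole is present at each instant.

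In this article we construct a dressed quadrupole trap that has no hole, in which gravity is cancelled over the whole surface and the zero-point energy is compensated as well.
The absence of holes and the cancellation of gravity hold for any gradient that can support the atoms.
The remaining inhomogeneity is controlled by explicit small parameters and can be made an arbitrarily small fraction of the transverse level spacing.
All results are analytical, and we report no experiment or simulation.

The tools we use are established ones: microwave dressed potentials~\cite{Agosta,Ammar}, microwave sidebands of rf-dressed atoms~\cite{Sinuco}, state-dependent rf dressing~\cite{Mas} and the level shift due to a nonresonant rotating field~\cite{Ramsey}.
The use of additional off-resonant fields to correct a shell potential was suggested in~\cite{Lundblad,Dubessy}.
To our knowledge the two-focus geometry and the coupling profile given below are new.

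\section{Gravity compensation in a closed shell trap}

We consider $^{87}$Rb atoms of mass $M$ in a quadrupole field directed along $\bm R=(-x,-y,2z)$, with Larmor frequency $\alpha|\bm R|$.
A dressed shell connects a Zeeman state $m_{\rm in}$ on its inner side to a state $m_{\rm out}$ on its outer side, both quantized along the local field.
Appendix~\ref{app:topo} shows that it can be free of holes only if
\begin{equation}
m_{\rm in}=m_{\rm out}.
\label{eq:rule}
\end{equation}
The usual rf-dressed shell has $m_{\rm in}=-m_{\rm out}\neq0$, so no choice of polarization or antenna closes it.
The states $\ket{F=1,m=-1}$ and $\ket{F=2,m=-1}$ satisfy~\eqref{eq:rule}, and they have the opposite magnetic moments needed for confinement.

We apply three uniform fields: a circularly polarized rf field of axis $z$, a two-tone rf field along $z$, and a two-tone microwave field along $z$.
The rf frequencies and the spacing $\Delta$ of the microwave tones are large compared with the Larmor frequency.
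In this limit the internal Hamiltonian, derived in appendix~\ref{app:Floquet}, is
\begin{align}
H/\hbar&=2\omega\,\Pi_2+(\alpha\tau\bm R+\epsilon\omega\,\bm e_z)\cdot\bm F+Mgz/\hbar+C,
\label{eq:H}\\
C&=q\,\tau(F_z^2-1)+\nu F_z+\sum_{m=-1}^{1}\left(t_m\ket{2,m}\bra{1,m}+{\rm h.c.}\right).
\label{eq:C}
\end{align}
Here $\Pi_F$ projects onto the level $F$, $\tau=\Pi_2-\Pi_1$, and the states in~\eqref{eq:C} are quantized along $z$.
The frequency $\omega$ is set by the microwave detuning and fixes the size $r_0=\omega/\alpha$ of the shell.
The shift $q>0$ and the three complex couplings $t_m$ can be chosen freely.
The circular field produces the term $(\epsilon\omega+\nu)F_z$, which we have split into a main part and a small adjustment $\nu$.
We take
\begin{equation}
\epsilon=\frac{Mg}{2\hbar\alpha}<1,
\end{equation}
and all the entries of $C$ are of order $W_0\ll\omega$.

Let us first omit $C$.
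The term $\epsilon\omega F_z$ has the same sign in both levels, whereas their Land\'e factors are opposite.
It therefore moves the field zeros seen by $F=1$ and $F=2$ in opposite directions.
Let $\ket1$ and $\ket2$ be the $m=-1$ states quantized along $\bm R-\epsilon r_0\bm e_z$ and $\bm R+\epsilon r_0\bm e_z$ respectively.
In frequency units and including gravity, their energies are
\[
E_1=\alpha(\ell_1+2\epsilon z),\qquad E_2=2\omega-\alpha(\ell_2-2\epsilon z),
\]
where, with $\rho^2=x^2+y^2$,
\begin{equation}
\begin{gathered}
\ell_{1,2}^2=\rho^2+(2z\mp\epsilon r_0)^2=(r_0\mp2\epsilon z)^2+\Lambda,\\
\Lambda=\rho^2+(1-\epsilon^2)(4z^2-r_0^2).
\end{gathered}
\label{eq:focal}
\end{equation}
On the ellipsoid $\Sigma$ defined by $\Lambda=0$ we have $\ell_{1,2}=r_0\mp2\epsilon z$, and hence
\begin{equation}
E_1=E_2=\omega\qquad\text{at every point of }\Sigma.
\label{eq:gravity}
\end{equation}
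The two states cross on a surface that is an exact equipotential for both.
In the coordinates $(x,y,2z)$ the two zeros are the foci of $\Sigma$, and~\eqref{eq:gravity} expresses the fact that a focal distance is linear in height.
We label latitudes by $v=2z/r_0\in[-1,1]$ and write $\eta=\epsilon v$.
On $\Sigma$ the other six levels are at least $(1-\epsilon)\omega$ away.

The crossing is opened by the coupling $W(v)=\bra2C\ket1$.
A single microwave tone along $z$ does not suffice: for $\epsilon=0$ it gives $W\propto v$, which vanishes on the equator.
Appendix~\ref{app:shell} determines all the profiles allowed by~\eqref{eq:C} and shows that they include
\begin{equation}
W(v)=3W_0\,\frac{1+\eta/2}{(1-\eta^2)(1+\eta)}\,\big[\sigma+i(v-v_0)\big]^2,
\label{eq:W}
\end{equation}
with
\begin{equation}
v_0=-\frac{3\epsilon}{2+\epsilon^2},\qquad
\sigma=\frac{1-\epsilon^2}{2+\epsilon^2}\sqrt{\frac{4-3\epsilon^2}{3-\epsilon^2}}.
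\label{eq:v0}
\end{equation}
Since $\sigma>0$, this coupling has no zero.
The other levels change it only by $O(W_0^2/\omega)$.
For every $\epsilon<1$ and small enough $W_0/\omega$, the upper dressed state is therefore a closed shell trap with a gap at every point.

\section{Effective two-dimensional potential}

We minimize the upper dressed energy across the shell and add the transverse zero-point energy.
To first order in $W_0/\omega$, and exactly in $\epsilon$, appendix~\ref{app:shell} gives
\begin{equation}
V_{\rm 2D}(v)=\hbar\omega+\hbar U(v)+\frac{\hbar\omega_\perp(v)}{2},
\label{eq:V2D}
\end{equation}
where
\begin{align}
U&=\sqrt{1-\eta^2}\,|W|+q(1-\epsilon^2)(1-v^2)\frac{1-\eta/2}{1-\eta^2}-\nu v,
\label{eq:U}\\
\omega_\perp^2&=\frac{\hbar\alpha^2}{M}\,
\frac{(1-\epsilon^2)\,[1+(3-4\epsilon^2)v^2]}{\sqrt{1-\eta^2}\,|W|}.
\label{eq:wperp}
\end{align}

The mechanism is simplest for $\epsilon\to0$, that is for a strong gradient or in microgravity.
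Equation~\eqref{eq:W} then reads
\begin{equation}
W=W_0\big[(1-3v^2)+2\sqrt3\,iv\big],\qquad |W|=W_0(1+3v^2).
\label{eq:W0}
\end{equation}
The imaginary part is the one-photon microwave coupling, and the real part is the two-photon (microwave and rf) coupling.
Each has nodal lines, but their sum has none.
Moreover, its modulus is proportional to the squared gradient of the quadrupole field, $\alpha^2(1+3v^2)$.
With $q=3W_0$ and $\nu=0$ we find
\begin{equation}
U=4W_0,\qquad \omega_\perp=\omega_0\equiv\alpha\sqrt{\frac{\hbar}{MW_0}}.
\label{eq:flat}
\end{equation}
The classical potential and the zero-point energy are thus \emph{separately} uniform, although the gradient doubles between the equator and the poles.
For comparison, the trap of~\cite{Guo} has $\omega_\perp^2\propto(1+3v^2)/(1-v)$.

At finite $\epsilon$, the factor $1+\eta/2$ in~\eqref{eq:W} has been chosen to keep $U$ flat through second order.
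With the values of $q$ and $\nu$ given in~\eqref{eq:qnu},
\begin{align}
U&={\rm const}+\epsilon^3W_0\left(\tfrac{13}{2}v^3-\tfrac34v^5\right)+O(\epsilon^4W_0),
\label{eq:U3}\\
\frac{\omega_\perp}{\omega_0}&=1+\epsilon\left[\frac v4-\frac{9v}{2(1+3v^2)}\right]+O(\epsilon^2).
\label{eq:w1}
\end{align}
Two further corrections to $V_{\rm 2D}/\hbar$ survive at $\epsilon=0$, see appendix~\ref{app:corr}.
The other Zeeman levels contribute $U_Z$, while the transverse anharmonicity and the Born--Huang potential together contribute $U_A$:
\begin{equation}
U_Z=\frac{W_0^2}{\omega}\,\frac{(1-v^2)(5-33v^2+36v^4)}{1+3v^2},\qquad
U_A=\frac{\omega_0^2}{32W_0(1+3v^2)}.
\label{eq:UZ}
\end{equation}

These corrections can be largely removed with the fields already present.
Up to an irrelevant constant, small changes of $q$, $\nu$ and $t_m$ add to the potential any function in the space
\begin{equation}
\mathcal T=\left\{\frac{p(v)}{1+3v^2}\ :\ p\text{ a real polynomial of degree}\le5\right\}.
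\label{eq:T}
\end{equation}
This space contains the zero-point term of~\eqref{eq:w1}, the cubic term of~\eqref{eq:U3} and $U_A$.
It also contains $U_Z$, apart from a remainder bounded by $W_0^2/(2\omega)$.
One more rf tone along $z$ cancels this remainder too.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Contribution to $V_{\rm 2D}/h$ & Before adjustment & After adjustment\\
\hline
Classical potential, \eqref{eq:U3} & 98 Hz & $<1$ Hz\\
Zero-point energy, \eqref{eq:w1} & 86 Hz & 0\\
$U_A$ & 6 Hz & 0\\
$U_Z$ & 600 Hz & 60 Hz (0 with the extra tone)\\
\hline
\end{tabular}
\caption{\label{tab}Largest absolute value of each leading correction, for $\alpha/2\pi=7.54$~kHz/$\mu$m, $\omega/2\pi=300$~kHz and $W_0/2\pi=6$~kHz. The gravitational energy difference between the poles is $h\times85$~kHz. Higher orders and finite-$\Delta$ corrections are not included.}
\end{table}

Table~\ref{tab} evaluates these terms at the gradient and radius used for compensation in~\cite{Guo}.
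There $\epsilon=0.142$, the semi-axes are 39.4 and 19.9~$\mu$m, and $\omega_0/2\pi=1.05$~kHz.
The gap $2|W|/2\pi$ exceeds 11~kHz everywhere, and~\eqref{eq:wperp} gives $0.84<\omega_\perp/\omega_0<1.18$.
The omitted terms carry an additional factor $\epsilon$, $W_0/\omega$ or $\omega_0/W_0$.
Their scales, such as $\epsilon^2\omega_0$, $\epsilon W_0^2/\omega$ and $\omega_0W_0/\omega$, correspond to a few tens of hertz.
We have not computed their numerical coefficients.

Within the model~\eqref{eq:H} the inhomogeneity can be reduced at will.
Let $K=W_0/\omega_0$ and $a_\perp=\sqrt{\hbar/(M\omega_0)}$.
The corrections in $\omega_0/W_0$ are small for large $K$.
At fixed $K$ and $r_0$ the others are controlled by
\[
\epsilon\propto\alpha^{-1},\qquad
\frac{W_0^2}{\omega\,\omega_0}=K^{3/2}\,\frac{a_\perp}{r_0}\propto\alpha^{-1/3}.
\]
Taking first $K$ and then $\alpha$ large makes the variations of both $V_{\rm 2D}$ and $\hbar\omega_\perp$ arbitrarily small compared with $\hbar\omega_0$, under full gravity.

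\section{Discussion}

A condensate is two-dimensional when $\mu-V_{\rm 2D}<\hbar\omega_\perp$~\cite{Petrov}, and its Thomas--Fermi profile covers the shell when $\mu>\max V_{\rm 2D}$.
The trap of~\cite{Guo} can never meet the second condition, whereas here both can be met together.
For the parameters of table~\ref{tab} and a scattering length of 100 Bohr radii, $\mu-V_{\rm 2D}=h\times500$~Hz corresponds to about $7\times10^5$ atoms.
The interaction constant scales as $\sqrt{\omega_\perp}$ and varies by about $\pm8\%$.
Its first-order variation belongs to $\mathcal T$, so at a given $\mu$ one may choose to flatten the density instead of the potential.

The rule~\eqref{eq:rule} has a direct consequence for the gas.
The trapped state carries a Berry flux $-4\pi$, distributed uniformly in $v$ and in azimuth, see appendix~\ref{app:density}.
The ground state therefore has a net vorticity of two, and its density follows the Thomas--Fermi profile up to a small mean-square deviation.
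The vortex cores, of size $0.3~\mu$m in our example, are not leaks of the trap.
Gases on a closed surface around a monopole have been studied in~\cite{Zhou,Chen,Sorba}, and Zhou \emph{et al.}~\cite{Zhou} proposed to create the monopole by Floquet engineering of a quadrupole field.
In the present trap the same fields provide the monopole, the confinement and the support against gravity.

Closing the shell has three costs, for which we give estimates only.
First, about half of the population is in $F=2$, where hyperfine-changing collisions have rate coefficients of order $10^{-13}~{\rm cm^3/s}$~\cite{Schmaljohann}.
This suggests a lifetime of a few tenths of a second for $7\times10^5$ atoms, inversely proportional to the atom number.
Nonadiabatic losses~\cite{Burrows} should be weaker, since their tunnelling factor is at most about $2\times10^{-6}$, see appendix~\ref{app:corr}.

Second, the fields are stronger than in~\cite{Guo}.
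For $\Delta/2\pi=6$~MHz the circular rf field is about 1.4~G and the detuned microwave tone about 1~G.
At this value of $\Delta$ the settings would have to be refined by a numerical Floquet calculation or by measurement, see appendix~\ref{app:Floquet}.

Third, the fields must be homogeneous.
Keeping the potential within $h\times50$~Hz requires the circular amplitude to be uniform to $5\times10^{-4}$ over the shell.
This is the level already identified in~\cite{Guo}, and our scheme does not relax it.
A uniform stray static field is harmless, as it only translates the trap.

\section{Conclusion}

The cap and the annulus observed in the gravity-compensated quadrupole trap follow from the change of magnetic quantum number across the shell.
We have shown that a shell with no such change can be built around the same static field with uniform oscillating fields.
It has no hole, its resonant surface is an exact equipotential under gravity, and its zero-point energy is uniform at leading order.

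Such a trap would give access to superfluid flow on a closed two-dimensional surface in a ground-based laboratory, with a single atomic species and in the presence of a monopole.
The next steps are to design a loading sequence and to optimize the settings at moderate drive frequencies.

\appendix

\section{Topological constraint}
\label{app:topo}

Consider the layer between two nested ellipsoids surrounding the field zero.
Suppose that the trapped internal state $\chi(\bm r)$, defined up to a phase, is continuous throughout the layer.
This is the case if it is a nondegenerate eigenstate, or a nondegenerate Floquet mode taken at a fixed time.
Suppose also that $\chi$ is nowhere orthogonal to the local Zeeman state $\ket{F,m_{\rm in}}$ on the inner surface, nor to $\ket{F',m_{\rm out}}$ on the outer one.
This is what we mean by a shell connecting these two states.

A nowhere vanishing overlap identifies two line bundles, so they have the same Berry flux.
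The flux of $\chi$ is a multiple of $2\pi$~\cite{Simon}, and by continuity it is the same on both surfaces.
The flux of $\ket{F,m}$ is $-4\pi m$ times the degree of the map $\bm r\mapsto\bm R/|\bm R|$~\cite{Berry}, and this degree is one.
Equation~\eqref{eq:rule} follows.

The argument uses neither the RWA nor the uniformity of the dressing field.
It extends the known fact that changing the polarization of a uniform rf field cannot remove the holes~\cite{Garraway2010}.

\section{Floquet expansion}
\label{app:Floquet}

We take $g_J=2$, neglect the nuclear moment, and measure the field by $\bm b=\mu_B\bm B/(2\hbar)$.
The electron spin obeys $4\bm J=\tau\bm F+\bm T+\bm T^\dagger$, where the vector operator $\bm T$ maps $F=1$ to $F=2$:
\begin{equation}
\begin{gathered}
\bra{2,m}T_z\ket{1,m}=\sqrt{4-m^2},\\
\bra{2,m\pm1}T_x\ket{1,m}=\mp\tfrac12\sqrt{(2\pm m)(3\pm m)}.
\end{gathered}
\label{eq:Tel}
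\end{equation}
Apart from gravity, the internal Hamiltonian is $\hbar\omega_{\rm hf}\Pi_2+4\hbar\,\bm b\cdot\bm J$.
The field is
\begin{align*}
\bm b={}&\alpha\bm R+\Omega_c(\cos\omega_ct,\,-\sin\omega_ct,\,0)\\
&+\left\{\dot\Phi+2\,{\rm Re}\left[(A_0+A_1e^{-i\Delta t})e^{-i\omega_{\rm mw}t}\right]\right\}\bm e_z,\\
\Phi={}&\beta_1\sin(\Delta t+\varphi_1)+\beta_2\sin(\Delta t/2+\varphi_2),
\end{align*}
with $A_1$ real, $\omega_c=7\Delta/4$ and $\omega_{\rm mw}=\omega_{\rm hf}-2\omega-6q$.

We go to the frame rotating at $\omega_{\rm mw}$ and drop the terms that oscillate at multiples of this frequency, which is close to $2\pi\times6.8$~GHz.
No RWA is made for the rf fields.
We then remove $\dot\Phi$ exactly by the transformation $\exp(i\Phi\tau F_z)$~\cite{Haroche}.
It multiplies $F_\pm$ by $e^{\pm i\tau\Phi}$ and the element $m\to m$ of $T_z$ by $e^{2im\Phi}$.
The resulting Hamiltonian has the form $\hbar\sum_kH_ke^{ik\Delta t/4}$, and its high-frequency expansion is~\cite{Eckardt}
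\[
H/\hbar=H_0+\sum_{k>0}\frac{[H_k,H_{-k}]}{k\Delta/4}+\dots
\]

Let $\Delta\to\infty$ with $A_1,\Omega_c\propto\Delta^{1/2}$ and $\beta_1,\beta_2^2\propto\Delta^{-1/2}$.
For $k>0$ the only components of order $\Delta^{1/2}$ are $H_4\simeq A_1T_z^\dagger$ and $H_7\simeq\tau\Omega_cF_+/2$.
They contribute
\[
\frac{A_1^2}{\Delta}[T_z^\dagger,T_z]+\frac{\Omega_c^2}{4\omega_c}[F_+,F_-]
=\frac{A_1^2}{\Delta}\,\tau(F_z^2-4)+\frac{\Omega_c^2}{2\omega_c}F_z.
\]
The components $k=2,5,6,9$ are $O(\Delta^{1/4})$ and the others are $O(1)$, so their commutators contribute $O(\Delta^{-1/2})$.
The higher terms of the expansion are $O(\Delta^{3/2}/\Delta^2)$, which is of the same order.
In $H_0$ we expand $e^{2im\Phi}$ in Bessel functions, using $J_1(2m\beta_1)\simeq m\beta_1$ and $J_2(2m\beta_2)\simeq m^2\beta_2^2/2$.

Up to a constant and an error $O(\Delta^{-1/2})$, uniform near the shell, we obtain~\eqref{eq:H} and~\eqref{eq:C} with
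\begin{gather*}
q=A_1^2/\Delta,\qquad \epsilon\omega+\nu=\Omega_c^2/(2\omega_c),\\
t_m=\sqrt{4-m^2}\left(A_0+mA_1\beta_1e^{i\varphi_1}+\tfrac12m^2A_1\beta_2^2e^{2i\varphi_2}\right).
\end{gather*}
The bracket is an arbitrary complex quadratic in $m$, so the three $t_m$ are free.
The example of table~\ref{tab} with $\Delta/2\pi=6$~MHz requires $|A_0|/2\pi\simeq12$~kHz, $A_1/2\pi\simeq0.33$~MHz, $\Omega_c/2\pi\simeq1.0$~MHz, $\beta_1\simeq0.023$ and $\beta_2\simeq0.09$.

At finite $\Delta$ the largest corrections are of second order in the field amplitudes and of relative size $\omega/\Delta$.
At $\epsilon=0$ they involve two vector operators and energy denominators that are constant on $\Sigma$.
They therefore change $W$ and the level shifts by quadratic polynomials in $v$, and their effect on the potential lies in $\mathcal T$.
The next corrections have scales such as $\epsilon W_0\omega/\Delta$, $q\beta_2^2$ and $q\epsilon\omega/\Delta$, between 40 and 150~Hz in this example.
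We have not computed their coefficients.

\section{Analytic formulas on the shell}
\label{app:shell}

\paragraph{Coupling}
On $\Sigma$ the quantization axes of $\ket1$ and $\ket2$ lie in the same meridian half-plane.
Their polar angles satisfy
\begin{equation}
u_{1,2}\equiv\cos\theta_{1,2}=\frac{v\mp\epsilon}{1\mp\eta},\qquad
\sin\theta_{1,2}=\frac{\sqrt{(1-\epsilon^2)(1-v^2)}}{1\mp\eta}.
\label{eq:angles}
\end{equation}
The azimuthal phases cancel, and $W=\sum_mt_m\,d^2_{m,-1}(\theta_2)\,d^1_{m,-1}(\theta_1)$.
Inserting the Wigner matrices gives
\begin{align*}
4W={}&t_1(1-u_1)(1-u_2)(2u_2+1)+2\sqrt3\,t_0\,u_2\sin\theta_1\sin\theta_2\\
&+t_{-1}(1+u_1)(1+u_2)(2u_2-1).
\end{align*}
From~\eqref{eq:angles}, $(1\pm u_1)(1\pm u_2)=(1-\epsilon^2)(1\pm v)^2/(1-\eta^2)$.
Hence $W=Q(v)/[(1-\eta^2)(1+\eta)]$, where $Q$ is the cubic
\begin{align*}
\frac{4Q}{1-\epsilon^2}={}&t_1(1-v)^2(2v+2\epsilon+1+\eta)+2\sqrt3\,t_0(1-v^2)(v+\epsilon)\\
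&+t_{-1}(1+v)^2(2v+2\epsilon-1-\eta).
\end{align*}
The $t_0$ term vanishes at $v=-1$, $-\epsilon$ and $1$.
Evaluating $Q$ at these points yields the sum rule
\begin{equation}
(1+\epsilon)^3Q(-1)+4Q(-\epsilon)+(1-\epsilon)^3Q(1)=0.
\label{eq:sum}
\end{equation}
The map $(t_m)\mapsto Q$ is injective, since $t_{\mp1}=\pm W(\pm1)$ and the coefficient of $v^3$ then fixes $t_0$.
By counting dimensions, every complex cubic obeying~\eqref{eq:sum} can be realized.
The weights in~\eqref{eq:sum} are positive, so a real coupling must vanish somewhere.
This is why two quadratures are needed.

Now take $Q=3W_0(1+\eta/2)[\sigma+i(v-v_0)]^2$.
The imaginary and real parts of~\eqref{eq:sum} state that $v_0$ and $\sigma^2$ are the mean and variance of the points $-1,-\epsilon,1$ with weights
\[
(1+\epsilon)^3(1-\epsilon/2),\qquad 4-2\epsilon^2,\qquad (1-\epsilon)^3(1+\epsilon/2).
\]
The moments of order zero, one and two are $(3-\epsilon^2)(2+\epsilon^2)$, $-3\epsilon(3-\epsilon^2)$ and $2+7\epsilon^2-3\epsilon^4$.
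They give~\eqref{eq:v0}, which proves~\eqref{eq:W}.

\paragraph{Transverse motion}
Let $s$ be the distance from $\Sigma$ along the outward normal.
Linearizing~\eqref{eq:focal} gives $E_{1,2}-\omega=\pm\kappa s/(1\mp\eta)$, where
\[
\kappa^2=\frac{\alpha^2|\nabla\Lambda|^2}{4r_0^2}=\alpha^2(1-\epsilon^2)\left[1+(3-4\epsilon^2)v^2\right].
\]
A state $m=-1$ with axis at angle $\theta$ has $\langle F_z^2\rangle=\cos^2\theta+\frac12[F(F+1)-1]\sin^2\theta$.
The diagonal elements of $C$ are therefore
\[
S_1=\tfrac12q\sin^2\theta_1-\nu u_1,\qquad S_2=\tfrac32q\sin^2\theta_2-\nu u_2.
\]
For $s=O(W_0/\alpha)$, the errors made by linearizing, by evaluating $C$ on $\Sigma$ and by discarding the other levels are all $O(W_0^2/\omega)$.

Set $p_{1,2}=(1\mp\eta)/2$, and let $\delta=\kappa s/(1-\eta^2)+(S_1-S_2)/2$ be half the difference of the diagonal energies.
The upper eigenvalue of the two-level problem is
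\[
\omega+p_1S_1+p_2S_2+\eta\,\delta+\sqrt{\delta^2+|W|^2}.
\]
It is minimal at $\delta/\sqrt{\delta^2+|W|^2}=-\eta$, where the populations are $p_1$ and $p_2$.
There the last two terms add up to $\sqrt{1-\eta^2}\,|W|$, and the second derivative with respect to $\delta$ is $(1-\eta^2)^{3/2}/|W|$.
Together with~\eqref{eq:angles} and $p_1u_1+p_2u_2=v$, this gives~\eqref{eq:U} and~\eqref{eq:wperp}.

\paragraph{Flattening}
Write $P=v^2-2v_0v+P_0$ with $P_0=\sigma^2+v_0^2$, and define
\[
f_W=\frac{1+\eta/2}{(1+\eta)\sqrt{1-\eta^2}},\qquad f_S=\frac{1-\eta/2}{1-\eta^2}.
\]
We choose
\begin{equation}
q=3W_0\frac{c-P_0}{1-\epsilon^2},\qquad
\nu=-3W_0\left(2v_0+\frac{\epsilon c}{2}\right),\qquad
c=\frac{1+P_0+\epsilon v_0}{1-\epsilon^2}.
\label{eq:qnu}
\end{equation}
Then $U=3W_0[Pf_W+(c-P_0)(1-v^2)f_S]-\nu v$.
Comparing coefficients shows that
\[
P+(c-P_0)(1-v^2)=c(1-\eta^2)-2v_0v(1+\eta/2).
\]
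Multiplying this identity by $f_S$ and substituting, we obtain the exact expression
\[
\frac{U}{3W_0}=c-\frac{3v_0\,v\,\eta^2}{2(1-\eta^2)}+P\,(f_W-f_S).
\]
Finally, $\ln(f_W/f_S)=2\,{\rm artanh}(\eta/2)-{\rm artanh}\,\eta=-\eta^3/4+O(\eta^5)$.
With $v_0\simeq-3\epsilon/2$ and $P=v^2+\frac13+3\epsilon v+O(\epsilon^2)$, equations~\eqref{eq:U3} and~\eqref{eq:w1} follow.

\section{Leading corrections and their cancellation}
\label{app:corr}

In this appendix $\epsilon=0$, $q=3W_0$ and $\nu=0$.
The part of $C$ that maps $F=1$ to $F=2$ is then $W_0T_z(2i+2F_z/\sqrt3)$.

\paragraph{Other Zeeman levels}
Along a ray from the origin the Zeeman energies are exactly linear and the matrix elements of $C$ are constant.
The only correction of order $W_0^2/\omega$ is thus the second-order shift of the state
\[
\chi=\frac{\ket1+\zeta\ket2}{\sqrt2},\qquad
\zeta=\frac{W}{|W|}=\frac{1-3v^2+2\sqrt3\,iv}{1+3v^2}.
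\]
In the local basis, $F_z$ and $T_z$ become $vF_z-wF_x$ and $vT_z-wT_x$, with $w=\sqrt{1-v^2}$.
Using~\eqref{eq:Tel}, the nonzero couplings of $\chi$ to the other levels $k$ are
\[
\begin{array}{ccl}
k&(E_\chi-E_k)/\omega&\sqrt2\bra kC\ket\chi/W_0\\ \hline
\ket{2,-2}&1&w\,(2v-2\sqrt3\,i+9v\zeta)\\
\ket{2,0}&-1&w\,(\sqrt2\,i-\sqrt6\,v+\frac32\sqrt6\,v\zeta)\\
\ket{1,0}&1&-w\,[3v/\sqrt2+(\sqrt2\,v-\sqrt6\,i)\zeta]\\
\ket{2,1}&-2&w^2(\frac92\zeta-1)\\
\ket{1,1}&2&w^2(\zeta-\frac32)
\end{array}
\]
Summing $|\bra kC\ket\chi|^2/(E_\chi-E_k)$ gives
\[
\frac{2\omega U_Z}{W_0^2}=w^2\left(16+72v^2+60v^2\,{\rm Re}\,\zeta-36\sqrt3\,v\,{\rm Im}\,\zeta\right)+w^4\left(3\,{\rm Re}\,\zeta-9\right),
\]
which reduces to the first expression in~\eqref{eq:UZ}.

\paragraph{Transverse corrections}
The transverse potential is $\hbar\sqrt{\delta^2+|W|^2}$, with $\langle\delta^2\rangle=|W|\omega_0/2$ in the harmonic ground state.
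Its quartic term shifts the frequency of this state by $-\langle\delta^4\rangle/(8|W|^3)=-3\omega_0^2/(32|W|)$.
The Born--Huang potential at the minimum is $\hbar^2\kappa^2/(8M|W|^2)=\hbar\omega_0^2/(8|W|)$.
The two contributions add up to $U_A$.

To estimate nonadiabatic losses, let $E_k$ be the transverse kinetic energy at total energy $\hbar|W|$.
The two branches obey $(\hbar\delta)^2=E_k(E_k-2\hbar|W|)$, so the range $0<E_k<2\hbar|W|$ is forbidden.
The WKB integral over momentum across this range gives the tunnelling factor $\exp[-8|W|/(3\omega_\perp)]$.
In our example the smallest value of $|W|/\omega_\perp$ is close to 5.

\paragraph{Adjustments}
Changes of $\nu$ and $q$ add multiples of $v$ and $1-v^2$ to $U$.
A small change $\delta Q$ adds ${\rm Re}(\zeta^*\delta Q)$.
The choices $\delta Q\propto v$, $iv$ and $v^3$ all obey~\eqref{eq:sum}, and they add
\[
\frac{v(1-3v^2)}{1+3v^2},\qquad\frac{2\sqrt3\,v^2}{1+3v^2},\qquad\frac{v^3(1-3v^2)}{1+3v^2}.
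\]
Together with $1$, $v$ and $v^2$, these are six independent elements of $\mathcal T$, so they span it.

Let $\mathsf T_n$ be the Chebyshev polynomials.
Modulo $\mathcal T$ we have $v^5\equiv\mathsf T_5/16$, so the term in~\eqref{eq:U3} can be reduced to at most $3\epsilon^3W_0/64$.
Polynomial division also gives
\[
U_Z\equiv-\frac{12W_0^2}{\omega}\,v^4\equiv-\frac{W_0^2}{2\omega}\,\mathcal M(v),\qquad
\mathcal M=\frac{9\mathsf T_6+6\mathsf T_4+\mathsf T_2}{4(1+3v^2)}.
\]
For $v=\cos\theta$ one has $\mathcal M={\rm Re}[e^{2i\theta}(3e^{2i\theta}+1)^2]/|3e^{2i\theta}+1|^2$.
Hence $|\mathcal M|\le1$, and the remainder is at most $W_0^2/(2\omega)$.

\paragraph{Extra rf tone}
To cancel this remainder, add $\beta_3\sin(4\Delta t/3)$ to $\Phi$.
The detuned microwave tone acquires sidebands, and its shift $q\tau(m^2-4)$ is multiplied by
\[
\sum_n\frac{J_n^2(2m\beta_3)}{1+4n/3}=1-\tfrac{32}{7}\beta_3^2m^2+O(\beta_3^4).
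\]
The new term is $\frac{96}{7}q\beta_3^2\,\tau$ times the projector onto $m=\pm1$.
The mean value of this projector is $(1+v^2)/2$ in $\ket1$ and $(1-3v^2+4v^4)/2$ in $\ket2$.
Modulo $\mathcal T$, the potential $U$ therefore gains $\frac{96}{7}q\beta_3^2v^4$.
This cancels $U_Z$ when $\beta_3^2=7W_0/(24\omega)$, that is $\beta_3\simeq0.08$ in our example.

The tone also multiplies the horizontal gradient by $J_0(\beta_3)$.
This only rescales $\rho$ and changes $\omega_\perp$ by a relative amount $O(W_0/\omega)$.
The values of $t_m$ and $\nu$ are restored by readjusting the amplitudes.

\section{Berry flux and density profile}
\label{app:density}

By rotational invariance the trapped state can be written $\chi(v,\phi)=e^{-i\phi F_z}\chi(v,0)$.
To leading order in $W_0/\omega$ its azimuthal Berry connection is
\[
i\bra\chi\partial_\phi\ket\chi=\langle F_z\rangle=-(p_1u_1+p_2u_2)=-v.
\]
The curvature is $-dv\wedge d\phi$ and the total flux is $-4\pi$.
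The zeros of a condensate wave function $\psi$ on $\Sigma$ must then have a total winding of magnitude two.

Let $g_{\rm 2D}(v)$ be the interaction constant, and assume that $n_{\rm TF}=(\mu-V_{\rm 2D})/g_{\rm 2D}$ is positive everywhere.
Up to a constant, the grand-canonical Gross--Pitaevskii energy is
\[
\int_\Sigma\left[\frac{\hbar^2}{2M}|D\psi|^2+\frac{g_{\rm 2D}}{2}\left(|\psi|^2-n_{\rm TF}\right)^2\right],
\]
where $D$ is the covariant gradient.
Take a trial state of density $n_{\rm TF}$ with one vortex at each pole, with cores of the size of the healing length $\xi$.
Its energy is $O[(\hbar^2n_{\rm TF}/M)\ln(r_0/\xi)]$.
Both terms of the integrand are nonnegative, so the second one obeys the same bound in the ground state.
The relative mean-square deviation of the density from $n_{\rm TF}$ is therefore $O[(\xi/r_0)^2\ln(r_0/\xi)]$, with $\xi/r_0\simeq10^{-2}$ in our example.

\end{document}
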